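\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\haar}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
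\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Herm}{Herm}

\title[A Donaldson--Uhlenbeck--Yau Theorem for $\OO_q(G/L_S)$]{A Donaldson--Uhlenbeck--Yau Theorem for the Irreducible Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hermite--Einstein equation makes sense for holomorphic modules over a noncommutative K\"ahler space, and it has been asked how the Donaldson--Uhlenbeck--Yau theorem extends to this setting. We give an answer for all the irreducible quantum flag manifolds $\OO_q(G/L_S)$ and all positive $q\neq 1$, with no equivariance assumption on the module. A holomorphic module has a smooth Hermite--Einstein metric if and only if it is polystable, and approximate ones if and only if it is semistable. The Haar state is not a trace, and we show that no slope depending only on the underlying module can give such a theorem. We use instead a min--max slope. Classically this is the largest Harder--Narasimhan slope, and for relative Hopf modules it is the largest ratio of quantum degree to quantum rank. The main analytic step is a trace-free a priori estimate in operator norm, with which we also solve the prescribed mean curvature equation.
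\end{abstract}

\maketitle

\section{Introduction}

A holomorphic vector bundle over a compact K\"ahler manifold carries a metric of constant mean curvature precisely when it is a direct sum of stable bundles of equal slope. This theorem is due to Narasimhan and Seshadri for curves \cite{NS}, and to Donaldson \cite{Don} and Uhlenbeck and Yau \cite{UY} in higher dimensions. It says that a nonlinear differential equation is obstructed only by subobjects, and it is the basic link between gauge theory and complex geometry.

The irreducible quantum flag manifolds $\OO_q(G/L_S)$ have all the structure needed to write down the equation. They carry the Heckenberger--Kolb calculi \cite{HK,HKdR}, which are the main examples in noncommutative K\"ahler geometry \cite{MMF3,Mat}, and their Hermitian holomorphic modules have Chern connections \cite{BM}. D\'iaz Garc\'ia, Krutov, \'O Buachalla, Somberg, and Strung showed that the relative line modules have constant curvature and determined its sign \cite{DKOSS}. They went on to define Hermite--Einstein modules, and raised the problem of extending the Donaldson--Uhlenbeck--Yau theorem \cite[\S3.3]{DKOSS}. The solutions we know of in the literature are explicit ones, such as these line modules and the connections on the quantum projective plane in \cite{DL}.

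In this paper we prove such a theorem for every irreducible quantum flag manifold and every positive $q\neq1$. An arbitrary holomorphic module is stable if and only if it has an irreducible Hermite--Einstein metric, which is then unique up to scale. Likewise, polystability is equivalent to the existence of an Hermite--Einstein metric, and semistability to the existence of approximate ones, \textbf{Theorem~\ref{thm:main}}. Along the way we show that a module with one metric of positive mean curvature has exactly one metric with any prescribed positive mean curvature tensor, \textbf{Theorem~\ref{thm:prescribed}}.

The first difficulty is to say what the slope should be. The Haar state is not a trace, so there is no Chern--Weil formula for a general module, and no other topological invariant can take its place. Indeed, over the Podle\'s sphere the Einstein constant can vary continuously with the holomorphic structure on a fixed module, \textbf{Example~\ref{eg:Podles}}. We therefore define the upper slope of a submodule $\cS$ of $\F$ as the best upper bound on $\cS$ for the mean curvature of a metric on $\F$, and the lower slope of a quotient dually. For a classical bundle these bounds are the extreme Harder--Narasimhan slopes, up to normalisation, by work of Li, Zhang, and Zhang \cite{LZZ}. For subbundles and their quotients they depend only on the isomorphism class, \textbf{Proposition~\ref{prop:intrinsic}}. For relative Hopf modules they are computed by quantum degrees and ranks, and the theorem gives a finite-dimensional criterion, \textbf{Theorem~\ref{thm:Hopf}}.

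The second difficulty is analytic. The classical proofs take traces and determinants, and work in local coordinates, none of which is possible here. We use only the operator order. A metric of bounded mean curvature and its inverse both satisfy a mean value inequality for the heat semigroup, and we show that together these force a H\"older estimate, \textbf{Theorem~\ref{thm:apriori}}. This requires complete positivity and nearly optimal smoothing bounds for the heat semigroup, which we prove uniformly in the Lie type, \textbf{Theorem~\ref{thm:heat}}.

Several ideas come from elsewhere. Obtaining a destabilising subobject from a degenerating family of metrics is the strategy of \cite{UY}. The commutative case of Theorem~\ref{thm:prescribed}, with its comparison principle, is due to Wang, Yang, and Yau \cite{WYY1,WYY2}, and is used in \cite{CSZ,FXYY} to reprove the classical theorem. Our slopes are Collatz--Wielandt numbers, and our stability condition is modelled on the finite-dimensional eigenvector criterion of Lins \cite{Lins}. The H\"older estimate adapts the hole-filling technique for elliptic systems \cite{Wid}.

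Two features of the result should be kept in mind. Metrics are smooth, and need not be polynomial. Also, stability is tested on closed holomorphic submodules of the $L^2$-completion. We do not prove that algebraic submodules suffice, except in the existence criterion for relative Hopf modules.

\subsection{Summary of the Paper}

In \S\ref{sec:prelim} we fix notation and compute the mean curvature of a metric. In \S\ref{sec:DUY} we define stability and prove the main theorem, granting three properties of the Laplacian and its completions. These are established in \S\ref{sec:heat}, which is independent of \S\ref{sec:DUY}. In \S\ref{sec:examples} we compute slopes for relative Hopf modules and for a family of modules over the Podle\'s sphere. Appendix~\ref{app} treats smooth completions and elliptic regularity.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{DKOSS}, and refer to \cite{KS,NT} for quantum groups. We write $\bi=\sqrt{-1}$, and $C$ denotes a positive constant which may change from line to line.

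\subsection{The Heckenberger--Kolb Calculi}\label{sub:HK}

Let $\mathfrak g$ be a complex simple Lie algebra, and let $q>0$, $q\ne1$. Fix a simple root $\alpha_x$ with coefficient $1$ in the highest root, and let $S$ consist of the other simple roots. We put $A:=\OO_q(G)$ and $B:=\OO_q(G/L_S)$, the invariants for the left action $\triangleright$ of $U_q(\mathfrak l_S)$ on $A$. The Haar state is denoted by $\haar$. We use the following facts about the Heckenberger--Kolb calculus $\Omega^\bullet$, from \cite{HK,HKdR,Mat}; see also \cite[\S4]{DKOSS}.
\begin{enumerate}
\item It is a covariant $*$-calculus with a covariant factorisable complex structure. Takeuchi's equivalence identifies it with a $*$-subalgebra $A\,\square_{\OO_q(L_S)}V^\bullet$ of $A\otimes V^\bullet$, with $V^\bullet$ finite-dimensional. The comodules $V^{(1,0)}$ and $V^{(0,1)}$ are simple, non-trivial, and dual to each other.
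\item Call the coefficients in $A$ of a form, with respect to a basis of $V^\bullet$, its \emph{components}. In suitable bases the components of $\del b$ and $\adel b$ are elements $Z_i\triangleright b$. For one of the two differentials the $Z_i$ lie in $U_q(\mathfrak l_S)E_x$ and include $E_x$. For the other they lie in $U_q(\mathfrak l_S)F_x$ and include $F_x$.
\end{enumerate}

\subsection{The Contraction and the Laplacian}

By (i) there is a non-zero covariant bimodule map $\Lambda:\Omega^{(1,1)}\to B$, unique up to a scalar. We extend it by zero to $\Omega^2$. For any covariant K\"ahler structure, $\Lambda$ is thus proportional to the dual Lefschetz operator on $2$-forms. For $1$-forms $\omega,\nu$ and $b\in B$, put
\begin{gather*}
\omega\cdot\nu:=\bi\Lambda\big(\omega^{(1,0)}\wedge\nu^{(0,1)}-\omega^{(0,1)}\wedge\nu^{(1,0)}\big),\qquad
\dv\omega:=\bi\Lambda\big(\del\omega^{(0,1)}-\adel\omega^{(1,0)}\big),\\
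\Delta b:=-\dv\del b=-\dv\adel b.
\end{gather*}
The pairing is a bimodule map on $\Omega^1\otimes_B\Omega^1$, and the Leibniz rule gives
\begin{equation}\label{eq:Leibniz}
\begin{gathered}
\dv(b\omega)=\exd b\cdot\omega+b\dv\omega,\qquad \dv(\omega b)=(\dv\omega)b+\omega\cdot\exd b,\\
\Delta(bc)=(\Delta b)c+b\Delta c-\exd b\cdot\exd c .
\end{gathered}
\end{equation}
By Frobenius reciprocity $\Omega^1$ has no trivial subcomodule, so $\haar\circ\dv=0$. Hence
\begin{equation}\label{eq:Stokes}
\haar(b\Delta c)=\haar(\del b\cdot\adel c)=\haar(\adel b\cdot\del c)=\tfrac12\haar(\exd b\cdot\exd c).
\end{equation}
We only need positivity in degree one, and this holds for all $q$.

\begin{lem}
One can normalise $\Lambda$ and choose a basis of $V^1$ so that $\omega\cdot\nu^*=\sum_i a_ib_i^*$, where $a_i$ and $b_i$ are the components of $\omega$ and $\nu$.
\end{lem}
\begin{proof}
The map $(\omega,\nu)\mapsto\omega\cdot\nu^*$ comes from an invariant sesquilinear form on $V^1$, for which $V^{(1,0)}$ and $V^{(0,1)}$ are orthogonal. On each of these simple comodules it is a multiple of an inner product, and the multiple is non-zero by factorisability. Scale $\Lambda$ so that the first multiple is positive. Then so is the second, by \eqref{eq:Stokes} with $c=b^*$.
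\end{proof}

We fix such a normalisation. Then $\Lambda$, $\dv$, and $\Delta$ commute with $*$, and $(\omega\cdot\nu)^*=\nu^*\cdot\omega^*$. All this notation extends to matrices, with $*$ the conjugate transpose.

\subsection{Completions}

The universal and reduced $C^*$-norms on $A$ agree \cite[\S2.7]{NT}, and we denote this norm by $\|\cdot\|$. The norm of a form is the largest norm of its components. Let $L^\infty$ be the von Neumann algebra generated by $B$ in the GNS representation of $\haar$. Since we work with left modules, our $L^2$-norms are $\haar(aa^*)^{1/2}$ and $\haar(\omega\cdot\omega^*)^{1/2}$. Right multiplication by a bounded element is $L^2$-bounded. So is left multiplication by an element of $A$, since these are analytic for the modular group. Convergence \emph{in distributions} means convergence of each Peter--Weyl component.

The pairing identifies the finitely generated projective module $\Omega^1$ with its dual. So there are finitely many $\zeta_j,\eta_j\in\Omega^1$ with $\omega=\sum_j(\omega\cdot\zeta_j)\eta_j$ for all $\omega$. Put $D_jb:=\exd b\cdot\zeta_j$. A \emph{differential operator of order $m$} is a sum of compositions of right multiplications by elements of $B$ and at most $m$ of the $D_j$. Thus $\Delta$ has order $2$. Let $B^m$ be the completion of $B$ for the norm
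\[
\|b\|_m:=\max\{\|D_{j_1}\cdots D_{j_l}b\| : 0\le l\le m\},
\]
and put
\[
B^\infty:=\textstyle\bigcap_m B^m,\qquad \Omega^\bullet_\infty:=B^\infty\otimes_B\Omega^\bullet,\qquad \cD:=\{b\in B^0:\Delta b\in B^0\},
\]
where $\Delta$ acts on each Peter--Weyl component and $\cD$ has the graph norm. Elements of $B^\infty$ and $\Omega^\bullet_\infty$ are called \emph{smooth}. By \S\ref{app:smooth}, matrices over $B^\infty$ are closed under holomorphic functional calculus, and all the operations above extend to $\Omega_\infty^\bullet$.

\subsection{Holomorphic Hermitian Modules}

A \emph{holomorphic module} will be a non-zero finitely generated projective left $B^\infty$-module $\F$ with a flat $(0,1)$-connection $\adel_\F$. Every holomorphic module over $B$ gives one by extension of scalars.

Write $\F=(B^\infty)^Np$, a module of row vectors, with $p$ a smooth projection. For an algebra $\mathcal A$ as above, $\Herm(\mathcal A)$ denotes the self-adjoint part of $p\Mat_N(\mathcal A)p$. Inverses are taken in this corner, and $u>0$ means that $u$ is positive and invertible there. The Hermitian structures on $\F$ are the pairings $(f,g)\mapsto fHg^*$ with $0<H\in\Herm(B^\infty)$. We call $H$ a \emph{metric}, and write $X:=H^{-1}$. If $\nabla$ is the Chern connection \cite{BM}, then the \emph{mean curvature} $K_H\in p\Mat_N(B^\infty)p$ and the \emph{mean curvature tensor} $M(H)$ are defined by
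\[
\bi\Lambda\nabla^2f=fK_H,\qquad M(H):=K_HH .
\]
Note that $M(rH)=rM(H)$ for $r>0$.

\begin{defn}
A metric is \emph{Hermite--Einstein} if $M(H)=\mu H$ for some $\mu\in\mathbb R$, as in \cite[\S3.3]{DKOSS}. It is \emph{irreducible} if $\F$ is not an orthogonal direct sum of two holomorphic modules. We call $\F$ \emph{approximately Hermite--Einstein} if, for some $\mu$ and all $\e>0$, there is a metric with $(\mu-\e)H\le M(H)\le(\mu+\e)H$.
\end{defn}

Extend $\nabla$ to $(B^\infty)^N$ by the Grassmann connection on $(B^\infty)^N(1-p)$. Then $\nabla f=\exd f+f\theta$, where $\theta=\alpha+\beta$, with $\beta$ of type $(1,0)$, and $\alpha$ of type $(0,1)$ and independent of $H$. The extension preserves $H+s(1-p)$ for every $s>0$. Hence $\exd H=\theta H+H\theta^*$ and $\exd X=-X\theta-\theta^*X$, and in particular
\begin{equation}\label{eq:beta}
\beta H=\del H-H\alpha^*,\qquad -\beta^*X=\adel X+X\alpha .
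\end{equation}
The curvature is $\exd\theta-\theta\wedge\theta$. Its contraction
\begin{equation}\label{eq:K}
K=\dv\alpha-\dv\beta+\alpha\cdot\beta-\beta\cdot\alpha
\end{equation}
commutes with $p$, and $K_H=pK$. Expanding $\dv(\alpha H)-\dv(\beta H)$ and $\dv(X\beta)-\dv(X\alpha)$ by \eqref{eq:Leibniz}, and using \eqref{eq:beta}, we find
\begin{align}
M(H)&=\Delta H+\dv(\alpha H+H\alpha^*)-\alpha H\cdot\alpha^*+\beta H\cdot\beta^*,\label{eq:M}\\
M^\vee(X):=-XM(H)X&=\Delta X-\dv(\alpha^*X+X\alpha)-\alpha^*X\cdot\alpha+\beta^*X\cdot\beta.\label{eq:Mdual}
\end{align}
The last term of \eqref{eq:M} is positive, and equals $(\del H-H\alpha^*)X\cdot(\del H-H\alpha^*)^*$.

\begin{remark}\label{rem:dual}
Exchanging $\del$ with $\adel$, and $(H,\alpha,\beta)$ with $(X,-\alpha^*,-\beta^*)$, exchanges the two identities in \eqref{eq:beta}, and exchanges \eqref{eq:M} with \eqref{eq:Mdual}. It preserves \eqref{eq:Leibniz} and \eqref{eq:Stokes}. So each statement we derive from these formulae for $M$ has a \emph{dual} statement for $M^\vee$.
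\end{remark}

\section{Stability and Hermite--Einstein Metrics}\label{sec:DUY}

In this section we define slopes, state the main theorem, and prove it.

\subsection{Slopes and Stability}

A \emph{closed submodule} of $\F$ is a subspace $\cS=L^2(\F)e$ of the $L^2$-completion, where $e\in\Herm(L^\infty)$ is a projection. We put $e^\perp:=p-e$, and call $\cS$ \emph{non-trivial} if $e\ne0,p$. We call $\cS$ \emph{holomorphic} if it has a dense subspace of elements $f$, in the domain of the closure of $\adel_\F$, with $(\adel_\F f)e^\perp=0$.

A metric gives an inner product $\langle f,g\rangle_H:=\haar(fHg^*)$ on $L^2(\F)$.

\begin{defn}
The \emph{upper slope} of $\cS$ and the \emph{lower slope} of $\F/\cS$ are
\[
\mu^+(\cS):=\inf_H\ \sup_{0\ne f\in\cS}\frac{\langle fK_H,f\rangle_H}{\langle f,f\rangle_H},\qquad
\mu^-(\F/\cS):=\sup_H\ \inf_{0\ne f\perp_H\cS}\frac{\langle fK_H,f\rangle_H}{\langle f,f\rangle_H}.
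\]
The cases $e=p$ and $e=0$, respectively, define $\mu^+(\F)$ and $\mu^-(\F)$. We say that $\F$ is \emph{stable} if
\[
\mu^+(\cS)<\mu^-(\F/\cS)
\]
for every non-trivial closed holomorphic submodule, and \emph{semistable} if the weak inequality always holds. It is \emph{polystable} if it is a finite direct sum of stable holomorphic modules with equal upper slopes.
\end{defn}

These notions do not depend on the presentation of $\F$. The $H$-orthogonal complement of $\cS$ is $L^2(\F)e^\perp X$, so
\begin{equation}\label{eq:slopes}
\begin{aligned}
\mu^+(\cS)&=\inf\{c: e(M(H)-cH)e\le0\text{ for some }H\},\\
\mu^-(\F/\cS)&=\sup\{c: e^\perp X(M(H)-cH)Xe^\perp\ge0\text{ for some }H\}.
\end{aligned}
\end{equation}
Clearly $\mu^+(\cS)\le\mu^+(\F)$ and $\mu^-(\F)\le\mu^-(\F/\cS)$. The duality of Remark~\ref{rem:dual} exchanges $\mu^-$ with $-\mu^+$.

\begin{prop}\label{prop:intrinsic}
Let $0\to\F_1\to\F\to\F_2\to0$ be an exact sequence of holomorphic modules, and let $\cS=L^2(\F_1)$. Then $\mu^+(\cS)=\mu^+(\F_1)$ and $\mu^-(\F/\cS)=\mu^-(\F_2)$.
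\end{prop}
\begin{proof}
Given a metric on $\F$, present $\F_1$ and $\F_1^\perp\simeq\F_2$ isometrically. Then $H=p$ and $\beta=-\alpha^*$, and $\alpha$ is block lower triangular, with off-diagonal block $\nu$ say. By \eqref{eq:K} the diagonal blocks of $K_H$ are $K_1+\nu^*\cdot\nu$ and $K_2-\nu\cdot\nu^*$, where $K_i$ is the mean curvature of $\F_i$. Hence $\mu^+(\F_1)\le\mu^+(\cS)$ and $\mu^-(\F_2)\ge\mu^-(\F/\cS)$. Any pair of metrics on $\F_1$ and $\F_2$ arises in this way. Rescaling one of them makes $\nu$ arbitrarily small without changing $K_1$ or $K_2$, which gives equality.
\end{proof}

\begin{thm}\label{thm:main}
Let $\F$ be a holomorphic module over an irreducible quantum flag manifold, for any positive $q\ne1$.
\begin{enumerate}
\item $\F$ is stable if and only if it has an irreducible Hermite--Einstein metric. Its Hermite--Einstein metric is then unique up to a positive scalar.
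\item $\F$ is polystable if and only if it has an Hermite--Einstein metric.
\item $\F$ is semistable if and only if it is approximately Hermite--Einstein.
\end{enumerate}
Moreover, $\F$ is stable if and only if $\mu^+(\cS)<\mu^+(\F)$ for every non-trivial closed holomorphic submodule $\cS$.
\end{thm}

\subsection{The Heat Semigroup and the Maximum Principle}

The operator $\Delta$ is covariant, and positive by \eqref{eq:Stokes}, so $P_t:=\exp(-t\Delta)$ is defined on each Peter--Weyl component. The following theorem is proved in \S\ref{sec:heat}.

\begin{thm}\label{thm:heat}
The following hold for every irreducible quantum flag manifold.
\begin{enumerate}
\item $P_t$ extends to a normal unital completely positive map on $L^\infty$.
\item For $t>0$, the map $P_t:L^\infty\to B^m$ is a norm limit of its finite Peter--Weyl truncations. If $D,D'$ are differential operators of orders $m,m'$, and $\e>0$, then
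\[
\|DP_tD'b\|\le Ct^{-(m+m')/2-\e}\|b\|,\qquad\text{for } 0<t\le1,\ b\in L^\infty.
\]
\item Every non-zero projection in $\Mat_N(L^\infty)$ dominates a non-zero positive element of $\Mat_N(B^0)$.
\end{enumerate}
\end{thm}

In \S\ref{app:reg} we deduce the following regularity properties.

\begin{prop}\label{prop:reg}
For $\lambda\ge1$, the operator $(\lambda+\Delta)^{-1}:L^\infty\to B^1$ is compact, of norm at most $C\lambda^{-1/4}$. The space $\cD$ is a Banach algebra in which $B$ is dense, and $\Mat_N(\cD)$ is inverse closed in $\Mat_N(B^0)$. If $u\in\Herm(\cD)$, and $\Delta u$ is a polynomial expression with smooth coefficients in $u$, $\del u$, $\adel u$, and (when it exists) $u^{-1}$, then $u$ is smooth.
\end{prop}

\begin{lem}\label{lem:mean}
Let $u=u^*\in\Mat_N(\cD)$ satisfy $\Delta u+n\le\dv\omega+R$, where $n\ge0$, $R$ is a constant, and $\omega$ is a matrix of $1$-forms of class $B^1$ with $\|\omega\|\le R$. Then
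\[
u\le P_tu+Ct^{1/4}\quad(0<t\le1),\qquad\haar(\tr n)\le C,
\]
with $C$ depending only on $R$ and $N$. For fixed $R$, a weak$^*$ limit of a sequence of such elements $u$, all positive and of norm one, is non-zero.
\end{lem}
\begin{proof}
Writing $\omega=\sum b_j\eta_j$ expresses $\dv\omega$ through first-order operators applied to the $b_j$. So $\|P_s\dv\omega\|\le Cs^{-3/4}$, and the first inequality follows from $u-P_tu=\int_0^tP_s\Delta u\,\exd s$. The second follows from $\haar\circ\dv=0$. If $u_j\to u_\infty$ weak$^*$, then $P_tu_j\to P_tu_\infty$ in norm by Theorem~\ref{thm:heat}(ii). Thus $1\le\|P_tu_\infty\|+Ct^{1/4}$ for all small $t$.
\end{proof}

For $\gamma\in\Mat_N(\Omega_\infty^{(1,0)})$, define a linear operator
\begin{align*}
\cL_\gamma u:={}&\Delta u+\dv(\alpha u+u\alpha^*)-\alpha u\cdot\alpha^*\\
&+\gamma\cdot(\adel u-\alpha u)+(\del u-u\alpha^*)\cdot\gamma^*-\gamma u\cdot\gamma^* .
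\end{align*}
By \eqref{eq:beta} and \eqref{eq:M}, every metric satisfies
\begin{equation}\label{eq:convex}
M(H)-\cL_\gamma H=(\beta-\gamma)H\cdot(\beta-\gamma)^*\ge0 .
\end{equation}
With $\xi:=\alpha+\gamma$ and $z:=\dv\alpha-\gamma\cdot\alpha$, we also have
\begin{equation}\label{eq:L}
\cL_\gamma u=\Delta u+\xi\cdot\exd u+\exd u\cdot\xi^*-\xi u\cdot\xi^*+zu+uz^* .
\end{equation}
We shall often use that if $\varphi$ is a state, $Y\ge0$, and $\varphi(Y)=0$, then $\varphi(uY)=\varphi(Yu)=0$ for all $u$. States of the corner are extended by $\varphi(u):=\varphi(pup)$.

\begin{lem}\label{lem:touch}
If $0\le Y\in\Herm(\cD)$, and $\varphi$ is a state with $\varphi(Y)=0$, then $\varphi(\cL_\gamma Y)\le0$.
\end{lem}
\begin{proof}
Write $\xi=\sum_{i\ge1}b_i\exd c_i$, a finite sum with $b_i$ smooth matrices and $c_i\in B$. Put $c_0=1$, $w_0=1+\sum b_ic_i$, and $w_i=-b_i$ for $i\geq 1$. Then $\sum w_ic_i=1$ and $\sum w_i\exd c_i=-\xi$. By complete positivity the function
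\[
t\mapsto\textstyle\sum_{i,j}\varphi\big(w_iP_t(c_iYc_j^*)w_j^*\big)
\]
is non-negative, and it vanishes at $t=0$. Hence $\varphi\big(\sum w_i\Delta(c_iYc_j^*)w_j^*\big)\le0$. By \eqref{eq:Leibniz} and \eqref{eq:L}, this sum differs from $\cL_\gamma Y$ by an element of the form $z'Y+Yz'^*$, on which $\varphi$ vanishes.
\end{proof}

\begin{cor}\label{cor:compare}
Let $H_1,H_2$ be metrics, and let $r$ be least with $H_1\le rH_2$. There is a state $\varphi$ of $p\Mat_N(B^0)p$ such that
\begin{equation}\label{eq:compare}
\varphi(rH_2-H_1)=0,\qquad r\varphi(M(H_2))\le\varphi(M(H_1)).
\end{equation}
Consequently $\mu^-(\F)\le\mu^+(\F)$, and both are finite. Moreover, if $M(H_1)-aH_1\le M(H_2)-aH_2$ and the right-hand side is $>0$, then $H_1\le H_2$.
\end{cor}
\begin{proof}
The positive element $rH_2-H_1$ is not invertible, so some state vanishes on it. If $\beta$ belongs to $H_2$, then $rM(H_2)-M(H_1)\le\cL_\beta(rH_2-H_1)$ by \eqref{eq:convex}, and Lemma~\ref{lem:touch} gives \eqref{eq:compare}. If $M(H_2)\ge aH_2$ and $M(H_1)\le bH_1$, then \eqref{eq:compare} gives $a\le b$. Under the last hypothesis it gives $r\le1$.
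\end{proof}

In particular, the constant of an Hermite--Einstein metric equals both $\mu^+(\F)$ and $\mu^-(\F)$.

\subsection{An A Priori Estimate}

\begin{thm}\label{thm:apriori}
For each $R\ge1$, the metrics on $\F$ with $\|H\|,\|H^{-1}\|,\|M(H)\|\le R$ form a bounded subset of $\Herm(\cD)$.
\end{thm}
\begin{proof}
All constants are uniform over these metrics. Add the fixed smooth element $1-p$ to $H$ and to $X$, keeping the same names, so that $HX=1$. By \eqref{eq:M},
\begin{equation}\label{eq:quad}
\|\Delta H\|\le C(1+\|H\|_1^2).
\end{equation}
By \eqref{eq:M}, \eqref{eq:Mdual}, and Lemma~\ref{lem:mean}, there is a $C_0$ such that
\begin{equation}\label{eq:twomeans}
v_t:=P_tH-H+C_0t^{1/4}\ge0,\qquad P_tX-X+C_0t^{1/4}\ge0 .
\end{equation}

\emph{Step 1: comparing two scales.} Let $0<t\le1$, $s:=t^{3/2}$, and $J:=P_tH$. We write $O$ for any term of norm at most $Ct^{1/5}$. By Theorem~\ref{thm:heat}(ii) and \eqref{eq:Leibniz}, both $\Delta J$ and $\Delta(J^2)$ have norm at most $Ct^{-11/10}$. So $P_sJ-J$ and $P_s(J^2)-J^2$ have norm at most $Ct^{2/5}$. The Schwarz inequality for unital completely positive maps gives
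\[
\|P_s(Jy)-P_s(J)P_s(y)\|\le\|P_s(J^2)-(P_sJ)^2\|^{1/2}\|y\|\le Ct^{1/5}\|y\|.
\]
Using this and its adjoint, we get $P_s(JXJ)=JP_s(X)J+O$.

Put $u:=J-H=v_t+O$, and apply $P_s-1$ to the identity $uXu=H+JXJ-2J$. The result is
\[
(P_sH-H)+J(P_sX-X)J=P_s(uXu)-uXu+O.
\]
By \eqref{eq:twomeans}, and since $0\le uXu\le Rv_t^2+O\le R\|v_t\|v_t+O$, it follows that
\[
v_s\le R\|v_t\|\,P_sv_t+O.
\]
On the other hand, $P_sv_t=J-P_sH+O=v_t-v_s+O$. Moving the $v_s$ term to the left,
\begin{equation}\label{eq:hole}
\|v_{t^{3/2}}\|\le\frac{R\|v_t\|^2}{1+R\|v_t\|}+C_1t^{1/5}.
\end{equation}

\emph{Step 2: a H\"older estimate.} Since $\|v_t\|$ is bounded, the fraction in \eqref{eq:hole} is at most $c\|v_t\|$, for a constant $c<1$. Taking the supremum over $H$ and the upper limit as $t\to0$ shows that $\|v_t\|\to0$ uniformly. Choose $\e_0\in(0,1)$ with $(R+C_1)\e_0^{1/2}\le1$. Then choose $t_0\le\e_0^{10}$ such that $\|v_t\|\le\e_0^{3/2}$ for $t\le t_0$, and define $\delta\in(0,1/10]$ by $t_0^\delta=\e_0$.

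The bound $\|v_t\|\le t^\delta$ holds on $[t_0^{3/2},t_0]$. If it holds at some $t\le t_0$, then \eqref{eq:hole} gives $\|v_{t^{3/2}}\|\le(R+C_1)t^{2\delta}\le t^{3\delta/2}$. It therefore holds on $(0,t_0]$, and so $\|P_tH-H\|\le Ct^\delta$ on $(0,1]$.

\emph{Step 3: interpolation.} Take $\e=\delta/4$ in Theorem~\ref{thm:heat}(ii). Summing the identity $P_tH-P_{2t}H=P_t(H-P_tH)$ over dyadic scales gives $\|P_tH\|_1\le Ct^{\delta-1/2-\e}$. Since $H-P_tH=\int_0^tP_s\Delta H\,\exd s$, we obtain
\[
\|H\|_1\le Ct^{\delta-1/2-\e}+Ct^{1/2-\e}\Sigma,\qquad\text{where }\Sigma:=1+\|\Delta H\|.
\]
The choice $t=\Sigma^{-1/(1-\delta)}$ gives $\|H\|_1\le C\Sigma^{\kappa}$, with $\kappa=(\frac12-\frac34\delta)/(1-\delta)<\frac12$. Now \eqref{eq:quad} gives $\Sigma\le C\Sigma^{2\kappa}$, so $\Sigma$ is bounded.
\end{proof}

\begin{cor}\label{cor:compact}
Let $H_j$ be metrics with $H_j$ and $H_j^{-1}$ bounded, such that $M(H_j)-aH_j$ converges in norm to a smooth element $\Gamma$. Then a subsequence converges to a metric $H$ with $M(H)-aH=\Gamma$.
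\end{cor}
\begin{proof}
By Theorem~\ref{thm:apriori} and Proposition~\ref{prop:reg}, a subsequence converges in $B^1$. By \eqref{eq:M} it then converges in $\cD$. The limit solves the equation, and is smooth by Proposition~\ref{prop:reg}.
\end{proof}

\subsection{Prescribing the Mean Curvature}

Formula \eqref{eq:M} extends $M$ to a smooth map from $\{H\in\Herm(\cD):H>0\}$ to $\Herm(B^0)$. Its derivative at a metric $H$ is $\cL_\beta$, by \eqref{eq:convex}. In particular, $\cL_\beta$ maps $\Herm(\cD)$ to $\Herm(B^0)$.

\begin{lem}\label{lem:linear}
If $H$ is a metric with $M(H)-aH>0$, then $\cL_\beta-a:\Herm(\cD)\to\Herm(B^0)$ is an isomorphism, and its inverse preserves positivity.
\end{lem}
\begin{proof}
Put $T:=\cL_\beta-a$, so that $TH>0$. Suppose that $Tu\ge0$, and that the least $r$ with $u+rH\ge0$ is positive. A state of the corner vanishing on $u+rH$ is then strictly positive on $T(u+rH)$, contradicting Lemma~\ref{lem:touch}. Thus $Tu\ge0$ implies $u\ge0$. So $T$ is injective, and so is $T+\lambda$ for $\lambda\ge0$.

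For $v\in\Herm(B^0)$, put $w:=(\lambda+\Delta)^{-1}v$. By \eqref{eq:Leibniz} and \eqref{eq:L}, the element $(T+\lambda)(pwp)$ of the corner differs from $v$ by at most $C\|w\|_1\le C\lambda^{-1/4}\|v\|$. Hence $T+\lambda$ is bijective for large $\lambda$. The inclusion $\cD\to B^0$ is compact, so $T$ is Fredholm of index zero, and therefore bijective.
\end{proof}

\begin{thm}\label{thm:prescribed}
Let $\Gamma$ be any metric on $\F$. For $a<\mu^-(\F)$ there is a unique metric $H$ with $M(H)-aH=\Gamma$. Dually, for $a>\mu^+(\F)$ there is a unique metric whose inverse satisfies $M^\vee(X)+aX=\Gamma$.
\end{thm}
\begin{proof}
Uniqueness follows from Corollary~\ref{cor:compare}. Choose $H_0$ with $\Gamma_0:=M(H_0)-aH_0>0$, and consider the set of $s\in[0,1]$ for which the equation with right-hand side $\Gamma_s:=(1-s)\Gamma_0+s\Gamma$ has a solution $H_s$. It contains $0$. It is open by Lemma~\ref{lem:linear}, the implicit function theorem, and Proposition~\ref{prop:reg}. Choose $r$ with $r^{-1}\Gamma_0\le\Gamma_s\le r\Gamma_0$ for all $s$. Then $r^{-1}H_0\le H_s\le rH_0$ by Corollary~\ref{cor:compare}, so the set is closed by Corollary~\ref{cor:compact}.
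\end{proof}

Thus if $\F$ has a metric with $M(H)>0$, then $M$ restricts to a bijection from the set of all such metrics onto the set of all metrics. This applies, for example, to the positive line modules of \cite{DKOSS}.

\begin{cor}\label{cor:approx}
$\F$ is approximately Hermite--Einstein if and only if $\mu^-(\F)=\mu^+(\F)$.
\end{cor}
\begin{proof}
Necessity follows from Corollary~\ref{cor:compare}. For sufficiency, let $a<\mu^-(\F)$ and $b>\mu^+(\F)$. Choose $H_1$ with $M(H_1)\le bH_1$, and solve $M(H)-aH=(b-a)H_1$. Then $H_1\le H$ by Corollary~\ref{cor:compare}, so $aH\le M(H)\le bH$.
\end{proof}

\subsection{Destabilising Submodules}

The next lemma extends the maximum principle to limits of metrics, which need be neither continuous nor invertible.

\begin{lem}\label{lem:limit}
Let $c\in\mathbb R$, and let $\e_j\ge0$ tend to zero.
\begin{enumerate}
\item Let $H_j$ be metrics of norm one with $M(H_j)\le cH_j+\e_jp$. Then a subsequence converges strongly to some $H_\infty\ne0$. If $\cS=L^2(\F)e$ and $eH_\infty=0$, then $\mu^-(\F/\cS)\le c$.
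\item Let $X_j$ be inverses of metrics, with $\|X_j\|=1$ and $M^\vee(X_j)\le-cX_j+\e_jp$. Then a subsequence converges strongly to some $X_\infty\ne0$. If $e$ is the support of $X_\infty$, then $\cS=L^2(\F)e$ is holomorphic and $\mu^+(\cS)\ge c$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Lemma~\ref{lem:mean} applies to \eqref{eq:M} with $n=\beta_jH_j\cdot\beta_j^*$. So $\beta_jH_j^{1/2}$ is bounded in $L^2$, and hence so is $\del H_j$, by \eqref{eq:beta}. The eigenvalues of $\Delta$ tend to infinity by Theorem~\ref{thm:heat}(ii). So by \eqref{eq:Stokes} a subsequence of $H_j$ converges in $L^2$. Being bounded and self-adjoint, it converges strongly. The limit is non-zero by Lemma~\ref{lem:mean}.

Suppose that $H$ is a metric for which $Q:=X(M(H)-c'H)X$ satisfies $e^\perp Qe^\perp\ge0$. By \eqref{eq:slopes} we must show that $c'\le c$. Apply \eqref{eq:compare} to the pair $(H_j,H)$, obtaining numbers $r_j\in[\|H\|^{-1},\|X\|]$ and states $\varphi_j$. Along a subsequence $r_j\to r>0$ and $\varphi_j\to\varphi$, and then
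\begin{equation}\label{eq:limitstate}
H_\infty\le rH,\qquad\varphi(M(H)-cH)\le0 .
\end{equation}
Since $H_j\le P_tH_j+Ct^{1/4}$, and $P_tH_j\to P_tH_\infty$ in norm,
\[
r\varphi(H)=\lim_j\varphi_j(H_j)\le\varphi(P_tH_\infty)+Ct^{1/4}.
\]
Let $\psi$ be a weak$^*$ cluster point, as $t\to0$, of the states $\varphi\circ P_t$ of $\Mat_N(L^\infty)$. It extends $\varphi$, and by the last inequality it vanishes on the positive element $rH-H_\infty$. Therefore
\[
r^2\varphi(M(H)-c'H)=\psi\big((rH)Q(rH)\big)=\psi(H_\infty QH_\infty)\ge0,
\]
because $H_\infty=H_\infty e^\perp$. Comparing with \eqref{eq:limitstate} gives $c'\le c$.

(ii) Everything except holomorphicity is dual to (i), including the fact that $\beta_j^*X_j^{1/2}$ is bounded in $L^2$. For $f\in B^N$, equation \eqref{eq:beta} gives
\[
\adel_\F(fX_j)=\omega_jX_j^{1/2},\qquad\omega_j:=(\adel f-f\beta_j^*)X_j^{1/2},
\]
and $\omega_j$ is bounded in $L^2$. Since $e^\perp X_je^\perp\to0$ strongly, the Cauchy--Schwarz inequality shows that $\omega_jX_j^{1/2}e^\perp\to0$ weakly in $L^2$. The graph of the closure of $\adel_\F$ is weakly closed. So $fX_\infty$ lies in its domain, and $\adel_\F(fX_\infty)e^\perp=0$. The elements $fX_\infty$ are dense in $\cS$.
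\end{proof}

\begin{prop}\label{prop:alternative}
Every holomorphic module $\F$ has either an Hermite--Einstein metric, or a non-trivial closed holomorphic submodule $\cS$ with
\[
\mu^+(\cS)=\mu^+(\F),\qquad\mu^-(\F/\cS)=\mu^-(\F).
\]
\end{prop}
\begin{proof}
Write $\mu^\pm:=\mu^\pm(\F)$. For $a>\mu^+$, solve $M^\vee(X)+aX=p$. Then $M(H)=aH-H^2\le(a-\|X\|^{-1})H$, so $\|X\|^{-1}\le a-\mu^+$. Letting $a=a_j$ decrease to $\mu^+$ and normalising, we obtain $X_j$ with
\[
\|X_j\|=1,\qquad\|M^\vee(X_j)+\mu^+X_j\|\to0,\qquad M(X_j^{-1})\le a_jX_j^{-1}.
\]
If $X_j^{-1}$ has a bounded subsequence, then Corollary~\ref{cor:compact} gives an Hermite--Einstein metric. So assume that $\|X_j^{-1}\|\to\infty$. We claim that there are metrics $H_j$, and $\e_j\to0$, with
\begin{equation}\label{eq:claim}
\|H_j\|=1,\qquad M(H_j)\le\mu^-H_j+\e_jp,\qquad\|X_jH_j\|\to0.
\end{equation}

If $\mu^-=\mu^+$, take $H_j:=X_j^{-1}/\|X_j^{-1}\|$. If $\mu^-<\mu^+$, the dual of the construction above gives $H_j$ with the first two properties. Enlarge $\e_j$ so that also $M(X_j^{-1})\ge\mu^+X_j^{-1}-\e_jX_j^{-2}$. Apply \eqref{eq:compare} to the pair $(H_j,X_j^{-1})$, for which $r=\|X_j^{1/2}H_j^{1/2}\|^2\le1$. We have
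\[
\varphi(H_j)=r\varphi(X_j^{-1})\ge r,\qquad r^2\varphi(X_j^{-2})=\varphi(H_j^2)\le1 .
\]
So \eqref{eq:compare} gives $\mu^+\varphi(H_j)-\e_j/r\le\mu^-\varphi(H_j)+\e_j$, and hence $(\mu^+-\mu^-)r^2\le2\e_j$. Since $\|X_jH_j\|\le r^{1/2}$, this proves \eqref{eq:claim}.

Now apply Lemma~\ref{lem:limit}. The strong limits $X_\infty$ and $H_\infty$ are non-zero, and $X_\infty H_\infty=0$. The support of $X_\infty$ therefore defines a non-trivial closed holomorphic submodule with $\mu^+(\cS)\ge\mu^+$ and $\mu^-(\F/\cS)\le\mu^-$. The opposite inequalities always hold.
\end{proof}

\subsection{Stability of Hermite--Einstein Modules}

Let $H$ be Hermite--Einstein with constant $\mu$. Transporting the holomorphic structure by $f\mapsto fH^{1/2}$, we may assume that $H=p$, so that $\theta^*=-\theta$. For $u$ in the corner, put
\[
Tu:=\cL_\beta u-\mu u,\qquad\nabla u:=\exd u-\theta u+u\theta .
\]
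Then $Tp=0$ and $\nabla p=0$. Orthogonal holomorphic decompositions of $\F$ correspond to smooth projections with $\nabla e=0$. By Lemma~\ref{lem:linear}, the operator $T+1$ is an isomorphism with positive inverse, so $T$ is Fredholm. Moreover,
\begin{equation}\label{eq:TLeibniz}
T(uv)=(Tu)v+uTv-\nabla u\cdot\nabla v .
\end{equation}
Indeed, expanding \eqref{eq:L} shows that the two sides differ by $uz'v$ for a fixed matrix $z'$, and taking $u=v=p$ shows that $pz'p=0$.

\begin{lem}\label{lem:strong}
Suppose that the metric is irreducible. If $Y\in\Herm(\cD)$ is non-zero, $Y\ge0$, and $(T+1)Y\ge0$, then $Y>0$.
\end{lem}
\begin{proof}
Suppose that $Y$ is not invertible. Then $W:=\e(Y+\e p)^{-1}$ has norm one. As $\e\to0$ it converges strongly to the kernel projection $e\le p$ of $Y$, and $e\ne p$. By \eqref{eq:TLeibniz},
\[
TW+(\nabla W)W^{-1}\cdot\nabla W=-\e^{-1}W(TY)W\le\e^{-1}WYW=W-W^2 .
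\]
Also, $TW-\Delta W-\dv(\theta W-W\theta)$ is bounded uniformly in $\e$. So Lemma~\ref{lem:mean} shows that $e\ne0$, and that $(\nabla W)W^{-1/2}$ is bounded in $L^2$.

Since $W-W^2\to0$ strongly, it follows as in Lemma~\ref{lem:limit}(ii) that $(\nabla W)(1-W)\to0$ weakly in $L^2$. Now
\[
\nabla W=(\nabla W)(1-W)+\big((\nabla W)(1-W)\big)^*-\nabla(W-W^2),
\]
and each term on the right tends to zero in distributions. Being bounded in $L^2$, the form $\nabla W$ tends to zero weakly in $L^2$. Hence $\nabla W\cdot\theta$ and its adjoint $-\theta\cdot\nabla W$ tend to zero in distributions, as does $\dv\nabla W$. Applying $\dv$ to $\exd W=\nabla W+[\theta,W]$ and passing to the limit, we obtain
\[
\exd e=[\theta,e],\qquad-2\Delta e=[\dv\theta,e]+\theta\cdot[\theta,e]-[\theta,e]\cdot\theta .
\]
By Proposition~\ref{prop:reg}, the projection $e$ is of class $B^1$, then of class $\cD$, and then smooth. As $\nabla e=0$, this contradicts irreducibility.
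\end{proof}

\begin{prop}\label{prop:HEstable}
An irreducible Hermite--Einstein metric with constant $\mu$ is, up to scale, the only Hermite--Einstein metric on $\F$. Moreover, $\mu^+(\cS)<\mu<\mu^-(\F/\cS)$ for every non-trivial closed submodule $\cS$.
\end{prop}
\begin{proof}
Another Hermite--Einstein metric $H'$ has the same constant, so $TH'\le0$ by \eqref{eq:convex}. Then $Y:=\|H'\|p-H'$ is positive and not invertible, and $TY\ge0$. Thus $Y=0$ by Lemma~\ref{lem:strong}.

Let $\cS=L^2(\F)e$. By Theorem~\ref{thm:heat}(iii) there is a non-zero $v\in\Herm(B^0)$ with $0\le v\le e^\perp$. Then $Y:=(T+1)^{-1}v>0$ by Lemma~\ref{lem:strong}, so
\[
e(TY)e=-eYe\le-\delta e,\qquad\text{for some }\delta>0.
\]
Approximating $Y$ in $\cD$ and decreasing $\delta$, we find a smooth $Y$ with $e(TY)e\le-\delta e$. For $H_s:=p+sY$ we have $M(H_s)-\mu H_s=sTY+O(s^2)$. Taking $s>0$ small in \eqref{eq:slopes} gives $\mu^+(\cS)<\mu$. Exchanging $e$ with $e^\perp$, and taking $s<0$, gives $\mu^-(\F/\cS)>\mu$.
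\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\F$ is stable, or that $\mu^+(\cS)<\mu^+(\F)$ for all non-trivial closed holomorphic $\cS$. Since $\mu^-(\F)\le\mu^+(\F)$, Proposition~\ref{prop:alternative} gives an Hermite--Einstein metric. If it were reducible, a summand would satisfy $\mu^+(\cS)=\mu^+(\F)=\mu^-(\F/\cS)$ by Proposition~\ref{prop:intrinsic}, a contradiction. Together with Proposition~\ref{prop:HEstable}, this proves (i) and the final assertion.

By (i), a polystable module has an Hermite--Einstein metric. Conversely, let $H=p$ be Hermite--Einstein. If $e$ is a smooth projection with $\nabla e=0$, then the metrics $p+se$ are Hermite--Einstein, so $Te=0$. As $\ker T$ is finite-dimensional, $\F$ is a finite orthogonal sum of irreducible Hermite--Einstein modules with the same constant. These are stable by (i), which proves (ii).

If $\mu^-(\F)=\mu^+(\F)$, then $\mu^+(\cS)\le\mu^+(\F)=\mu^-(\F)\le\mu^-(\F/\cS)$ for all $\cS$, so $\F$ is semistable. Otherwise $\F$ has no Hermite--Einstein metric, and Proposition~\ref{prop:alternative} shows that it is not semistable. So (iii) follows from Corollary~\ref{cor:approx}.
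\end{proof}

\section{The Laplacian of the Heckenberger--Kolb Calculi}\label{sec:heat}

In this section we prove Theorem~\ref{thm:heat}. The spectrum of $\Delta$ has been studied for quantum projective spaces in \cite{DOS} and for quantum quadrics in \cite{DG}. We need only its order of growth, which can be found in all types at once.

\subsection{Growth of Derivatives and Eigenvalues}

Let $\vartheta$ be the highest root. For a dominant weight $\lambda$, put $|\lambda|:=\frac12(\lambda,\vartheta^\vee)$, and let $B(\lambda)$ be the space of matrix coefficients of $V_\lambda$ lying in $B$. The space $B_{\le k}:=\bigoplus_{|\lambda|\le k}B(\lambda)$ is finite-dimensional. If $V_\nu\subseteq V_\lambda\otimes V_{\lambda'}$, then $|\nu|$ and $|\lambda|$ differ by at most $|\lambda'|$. So a differential operator changes $|\lambda|$ by a bounded amount. Put
\[
\tau:=\max(q_x,q_x^{-1}),\qquad q_x:=q^{(\alpha_x,\alpha_x)/2}.
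\]
The root $\alpha_x$ is long, and hence Weyl conjugate to $\vartheta$. So all spins of the corresponding $U_{q_x}(\mathfrak{sl}_2)$ in $V_\lambda$ are at most $|\lambda|$.

\begin{lem}\label{lem:Bernstein}
A differential operator of order $m$ has norm at most $C\tau^{mk}$ on $B_{\le k}$, both for the $C^*$-norm and for the $L^2$-norm.
\end{lem}
\begin{proof}
It suffices to treat the maps $b\mapsto Z_i\triangleright b$ of \S\ref{sub:HK}, for integral $k\ge1$. For a bounded functional $\psi$ on $A$, the map $a\mapsto a_{(1)}\psi(a_{(2)})$ has norm at most $C\|\psi\|$ in both norms. For the $L^2$-norm, this follows for states from the Schwarz inequality and invariance of $\haar$. Since $V^{(1,0)}$ and $V^{(0,1)}$ are simple, each component of $\exd b$ is obtained from $E_x\triangleright b$ or $F_x\triangleright b$ by a fixed map of this kind, with $\psi$ factoring through $\OO_q(L_S)$. By the Hahn--Banach theorem, it remains to show that the functionals $E_x$ and $F_x$ have norm at most $C\tau^k$ on $B_{\le k}$.

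Restriction to $U_{q_x}(\mathfrak{sl}_2)$ is a $*$-homomorphism, sending $b\in B_{\le k}$ to an element of spin at most $k$ of the standard Podle\'s sphere. This algebra has generators $y=y^*$ and $w$, killed by the counit, such that $w^*w=y(1-y)$ and the spectrum of $y$ contains $y_n:=\tau^{-2n}$ for all $n\ge0$. The elements of spin at most $k$ are spanned by the $w^iy^j$ with $i+j\le k$, and their adjoints.

On the sphere, $E_x$ and $F_x$ are derivations at the counit. So they kill $y=w^*w+y^2$, and see only the coefficients of $w$ and $w^*$. Averaging over the circle action extracts from the image of $b$ a term $wf(y)$ of norm at most $\|b\|$, with $\deg f<k$. Thus $|f(y_n)|\le C\tau^n\|b\|$ for $n\ge1$. By Lagrange interpolation,
\[
|f(0)|\le\sum_{n=1}^k|f(y_n)|\prod_{\substack{1\le l\le k\\ l\ne n}}\frac{y_l}{|y_l-y_n|}
\le\prod_{j\ge1}(1-\tau^{-2j})^{-2}\sum_{n=1}^k|f(y_n)|\le C\tau^k\|b\| .
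\]
The coefficient of $w^*$ is bounded by applying this to $b^*$.
\end{proof}

\begin{lem}\label{lem:eigen}
Every eigenvalue $\varkappa$ of $\Delta$ on $B(\lambda)$ satisfies $C^{-1}\tau^{2|\lambda|}\le1+\varkappa\le C\tau^{2|\lambda|}$.
\end{lem}
\begin{proof}
The upper bound is Lemma~\ref{lem:Bernstein}. For the lower bound, let $Z$ be the central element of $U_q(\mathfrak g)$ obtained as the partial quantum trace of $\mathcal R_{21}\mathcal R$ over $V_\vartheta$, where $\mathcal R$ is the universal $R$-matrix (see \cite[Chapters 6 and 7]{Jan}). It acts on $V_\lambda$ by the scalar
\[
\textstyle\sum_\nu\dim(V_\vartheta)_\nu\,q^{2(\lambda+\rho,\nu)}\ge\tau^{4|\lambda|},
\]
where $\rho$ is half the sum of the positive roots, and the inequality comes from $\nu=\pm\vartheta$. Each term of $Z$ is a product of Cartan elements, a monomial in the $E_i$, and a monomial in the $F_i$. The weights of these monomials are differences of weights of $V_\vartheta$. The coefficient of $\alpha_x$ in a root is $0$ or $\pm1$, so each term contains $E_x$ at most twice and $F_x$ at most twice.

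By \eqref{eq:ZD}, it follows that $Z\triangleright b=\sum_w(D_wb)c_w$, with $c_w\in A$, summed over words of length at most $4$. Let $b\in B(\lambda)$ be an eigenvector of $L^2$-norm one. By \eqref{eq:Stokes} we have $\|D_jb\|_{L^2}\le C\varkappa^{1/2}$. Estimating the other three derivatives by Lemma~\ref{lem:Bernstein}, we get
\[
\tau^{4|\lambda|}\le\|Z\triangleright b\|_{L^2}\le C\tau^{3|\lambda|}(1+\varkappa)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The Heat Semigroup}

For positivity we use covariance to reduce to a tracial subalgebra, where the usual argument for Dirichlet forms applies \cite{CS}.

\begin{proof}[Proof of Theorem~\ref{thm:heat}\textup{(i)}]
Let $B^{\mathbb T}$ be the subalgebra of $B$ fixed by left translation by the maximal torus $\mathbb T$. The modular group of $\haar$ acts on $B$ by such translations, so $B^{\mathbb T}$ lies in the centraliser of $\haar$. Let $b=b^*\in B^{\mathbb T}$. Left and right multiplication by $b$ are commuting bounded self-adjoint operators $l,r$ on $L^2(\Omega^1)$. For a real polynomial $f$, with divided difference $f^{[1]}$, the Leibniz rule and \eqref{eq:Stokes} give
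\[
2\haar(f(b)\Delta b)=\big\langle f^{[1]}(l,r)\exd b,\exd b\big\rangle_{L^2}.
\]
By approximation this holds for the non-increasing $C^1$ function $f(s)=\min(s,0)^2$, for which the right-hand side is $\le0$. So if $b+t\Delta b\ge0$, then
\[
0\le\haar\big(f(b)(b+t\Delta b)\big)\le\haar(f(b)b),
\]
which forces $b\ge0$. Thus $(1+t\Delta)^{-1}$ is positive on $B^{\mathbb T}$.

Let $\psi$ be the composite of $(1+t\Delta)^{-1}$ with the counit. It is a unital $\mathbb T$-invariant functional on $B$, and it is positive by averaging. So it extends to a state on the $C^*$-completion of $A$. By covariance $(1+t\Delta)^{-1}b=b_{(1)}\psi(b_{(2)})$, which is completely positive in $b$. Hence so is $P_t=\lim_n(1+t\Delta/n)^{-n}$. As $P_t$ is unital and preserves $\haar$, it extends to a normal map on $L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}\textup{(ii)}]
Let $\Pi_k$ be the orthogonal projection onto $B_{\le k}$. There is a $k_0$ with $\Pi_kD'=\Pi_kD'\Pi_{k+k_0}$ for all $k$. The Schur orthogonality relations give $\|b\|\le C^{1+k}\|b\|_{L^2}$ on $B_{\le k}$. So Lemmas~\ref{lem:Bernstein} and~\ref{lem:eigen} give
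\begin{equation}\label{eq:tail}
\|DP_t(1-\Pi_k)D'b\|\le\sum_{l\ge k}C^{1+l}\exp(-t\tau^{2l}/C)\,\|b\|,\qquad 0<t\le1.
\end{equation}
Letting $k\to\infty$ proves the first assertion.

Now let $k$ be the least integer with $\tau^{2k}\ge t^{-1-\e}$. For $l\ge k$ we have $t\tau^{2l}\ge\tau^{2l\e/(1+\e)}$, so the sum in \eqref{eq:tail} is bounded independently of $t$. Since $P_t$ is a contraction, it follows that $\|\Pi_kP_tb\|\le C\|b\|$. Lemma~\ref{lem:Bernstein} and \eqref{eq:tail} then give
\begin{equation}\label{eq:onesided}
\|DP_tb\|\le Ct^{-m(1+\e)/2}\|b\| .
\end{equation}

To estimate $P_tD'$, put $s:=t^{1+2\e}$ and $b':=(1-P_s)^nb$. On $B_{\le k+k_0}$ the operator $1-P_s$ has $L^2$-norm at most $Cs\tau^{2k}\le Ct^\e$. Hence
\[
\|P_t\Pi_kD'b'\|\le C^{1+k}(Ct^\e)^n\|b\| .
\]
Here $C^k$ is bounded by a fixed power of $t^{-1}$, up to a constant. So for a large fixed $n$, this and \eqref{eq:tail} give $\|P_tD'b'\|\le C\|b\|$. On the other hand, $b-b'=P_sb''$ with $\|b''\|\le2^n\|b\|$. So \eqref{eq:onesided} gives $\|P_tD'(b-b')\|\le Cs^{-m'(1+\e)/2}\|b\|$. Since $\e$ is arbitrary, the result follows on writing $DP_tD'=(DP_{t/2})(P_{t/2}D')$.
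\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}\textup{(iii)}]
The representation $\pi$ of $\OO_q(G/\mathbb T)$ attached to the longest Weyl group element is irreducible \cite{DS}. On this algebra $\haar(a)=\operatorname{Tr}\pi(aa_0)$, for an element $a_0\in\OO_q(G/\mathbb T)$ with $\pi(a_0)$ positive, injective, and of trace class \cite{RY}. So the von Neumann completion of $\OO_q(G/\mathbb T)$ is a type I factor (see also \cite{Tom}), and its $C^*$-completion contains the compact operators.

A non-zero projection $e\in\Mat_N(L^\infty)$ thus dominates a rank-one projection $e_0$ with entries in this $C^*$-algebra. Averaging over the quantum subgroup $L_S$ is a faithful conditional expectation onto $L^\infty$, which maps the $C^*$-completion of $A$ onto $B^0$. It fixes $e$, so the image of $e_0$ is the required element.
\end{proof}

\section{Computing Slopes}\label{sec:examples}

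We now show that the slope has a Chern--Weil description for relative Hopf modules, and that it has none in general. Let $\sigma$ be the automorphism of $B$ with $\haar(bc)=\haar(c\sigma(b))$. It is left translation by $K_{2\rho}$ or its inverse, and as such it extends to $\Omega^\bullet$. For $\omega=b\,\exd c$, the identities \eqref{eq:Leibniz} and $\haar\circ\dv=0$ give
\[
\haar(\omega\cdot\nu)=\haar(\exd c\cdot\nu\sigma(b))=-\haar\big(c\dv(\nu\sigma(b))\big)=-\haar\big(\dv(\nu\sigma(b))\sigma(c)\big)=\haar(\nu\sigma(b)\cdot\exd\sigma(c)).
\]
Therefore
\begin{equation}\label{eq:KMS}
\haar(\omega\cdot\nu)=\haar(\nu\cdot\sigma(\omega)),\qquad\text{for all }\omega,\nu\in\Omega^1.
\end{equation}

\subsection{Relative Hopf Modules}

Let $\F$ be a holomorphic relative Hopf module \cite[\S3.1]{DKOSS}, not necessarily simple. We use the same symbol for its smooth extension. Present $\F$ as a covariant orthogonal summand of $B\otimes W$, where $W$ is a finite-dimensional unitary comodule with an orthonormal weight basis. Call a matrix $u$ \emph{covariant} if $f\mapsto fu$ is a comodule map. Then $p$ and $\alpha$ are covariant. The covariant matrices over $B$ form a finite-dimensional $C^*$-algebra, and $M$ sends covariant metrics into it.

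There are positive numbers $r_i$, the eigenvalues on $W$ of $K_{2\rho}$ or its inverse, such that $\sigma(u_{ij})=r_jr_i^{-1}u_{ij}$ for all covariant $u$. So $\tr_qu:=\sum_ir_i\haar(u_{ii})$ is a faithful trace on covariant matrices. For a covariant metric, \eqref{eq:K} and \eqref{eq:KMS} give $\tr_qK=0$. Since $K-K_H$ does not depend on $H$, neither does the ratio
\[
\mu_q(\F):=\tr_q(K_H)/\tr_q(p)
\]
of \emph{quantum degree} to \emph{quantum rank}. Submodules of $\F$ are presented using the same $W$.

\begin{thm}\label{thm:Hopf}
For a holomorphic relative Hopf module $\F$, we have $\mu^+(\F)=\max\mu_q(\F_1)$, where $\F_1$ runs over the non-zero holomorphic relative Hopf submodules. If $\mu_q(\F_1)<\mu_q(\F)$ for all such $\F_1\ne\F$, then $\F$ has a covariant Hermite--Einstein metric.
\end{thm}
\begin{proof}
The solution in Theorem~\ref{thm:prescribed} depends continuously on $(a,\Gamma)$, by uniqueness and the implicit function theorem. Consider the connected set of pairs with $a<\mu^-(\F)$ and $\Gamma$ covariant. The subset where the solution is covariant is closed. It is non-empty, as we may start from any covariant metric and take $a$ very negative. It is open, because $\cL_\beta-a$ is injective, and hence bijective, on the finite-dimensional space of covariant elements. So covariant data give covariant solutions, and dually.

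The elements $X_j$ in the proof of Proposition~\ref{prop:alternative} are therefore covariant. Taking traces in $M(X_j^{-1})\le a_jX_j^{-1}$, after conjugating by $X_j^{1/2}$, gives $\mu_q(\F)\le\mu^+(\F)$. By Proposition~\ref{prop:intrinsic}, it follows that $\mu_q(\F_1)\le\mu^+(\F_1)\le\mu^+(\F)$ for all $\F_1$.

The limit $X_\infty$ is also covariant. So either $\F$ has a covariant Hermite--Einstein metric, and $\mu^+(\F)=\mu_q(\F)$, or $\F X_\infty$ is a proper non-zero holomorphic relative Hopf submodule with the same upper slope. In the second case, induction on the dimension of the fibre gives a proper $\F_1$ with $\mu_q(\F_1)=\mu^+(\F)\ge\mu_q(\F)$. Both claims follow.
\end{proof}

\subsection{The Slope is not Topological}

\begin{eg}\label{eg:Podles}
Let $B$ be the standard Podle\'s sphere, with $0<q<1$, and let $c$ be the usual normal generator of $\OO_q(SU_2)$. Then $B^0$ is the unitisation of the compact operators, and $1$ is a simple isolated eigenvalue of $c^*c$. Its spectral projection $p$ is smooth and torus invariant, and $pL^\infty p=\mathbb Cp$.

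One of $c^2$ and $(c^*)^2$ is the component of a $(0,1)$-form. Multiplying this form by $p$ gives $\nu=p\nu p\ne0$. It has non-zero weight under left translation, and $\sigma(\nu)=\chi\nu$, with $\chi=q^{\pm2}$. As $\Omega^{(0,2)}=0$, each $z\in\mathbb C$ defines a holomorphic module
\[
\F_z:=B^\infty p,\qquad\adel_{\F_z}f:=(\adel f)p+zf\nu .
\]
The mean curvature of the metric $H=p$ lies in $\mathbb Cp$, so $\F_z$ is Hermite--Einstein. Compute it by \eqref{eq:K}, with $\beta=-\alpha^*$. The terms linear in $z$ or $\overline z$ have non-zero weight, and so vanish in $\mathbb Cp$. The quadratic term is $|z|^2(\nu^*\cdot\nu-\nu\cdot\nu^*)$. Identity \eqref{eq:KMS} applies to $\nu$, because $p$ is a norm limit of polynomials in $c^*c$, and it gives $\haar(\nu\cdot\nu^*)=\chi\haar(\nu^*\cdot\nu)$. Thus the Einstein constant of $\F_z$ is
\[
\mu_0+\mu_1|z|^2,\qquad\text{with }\mu_1=(1-\chi)\,\haar(\nu^*\cdot\nu)/\haar(p)\ne0 .
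\]

By Proposition~\ref{prop:intrinsic}, the sum $\F_z\oplus\F_w$ has an Hermite--Einstein metric if and only if $|z|=|w|$. Yet the $\F_z$ all have the same underlying module, and none has a non-trivial closed submodule. For any slope depending only on the underlying module, such as a ratio of functionals on $K_0(B^\infty)$, the module $\F_0\oplus\F_1$ would therefore be polystable without being Hermite--Einstein.
\end{eg}

\appendix

\section{Smooth Completions and Regularity}\label{app}

In this appendix we justify the properties of $B^m$ used above, and prove Proposition~\ref{prop:reg}. Only the second subsection uses Theorem~\ref{thm:heat}.

\subsection{The Smooth Algebra}\label{app:smooth}

Let $U_m\subseteq U_q(\mathfrak g)$ be spanned by the monomials in the generators with at most $m$ factors from $\{E_x,F_x\}$. It is stable under $*$ and the antipode, and its coproduct lies in $\sum_iU_i\otimes U_{m-i}$. For a word $w=j_1\cdots j_l$, put $D_w:=D_{j_1}\cdots D_{j_l}$. For each $Z\in U_m$ there are $c_w\in A$ with
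\begin{equation}\label{eq:ZD}
Z\triangleright b=\textstyle\sum_{|w|\le m}(D_wb)c_w,\qquad\text{for all }b\in B.
\end{equation}
This follows by induction on the length of a monomial. Indeed, $U_q(\mathfrak l_S)$ acts only on the factors $c_w$, while $E_x\triangleright b$ and $F_x\triangleright b$ are components of $\exd b=\sum(D_jb)\eta_j$. Conversely, $D_wb$ is a finite sum of terms $(Z\triangleright b)c$, with $Z\in U_{|w|}$ and $c\in A$. Hence
\begin{equation}\label{eq:tame}
\|bc\|_m\le C\textstyle\sum_i\|b\|_i\|c\|_{m-i},\qquad\|b^*\|_m\le C\|b\|_m .
\end{equation}

Each Peter--Weyl component of $D_wb$ depends on finitely many components of $b$, so $B^m$ embeds in $B^0$. For $m\ge1$, inequality \eqref{eq:tame} gives $\|b^{2n}\|_m\le C\|b^n\|_m\|b^n\|_{m-1}$, also for matrices. So the spectral radius is independent of $m$. It follows that the dense subalgebra $\Mat_N(B^m)$ of $\Mat_N(B^0)$ is inverse closed, and hence closed under holomorphic functional calculus.

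The components of a form, and its coefficients with respect to a finite frame over $B$, are obtained from each other by right multiplication by fixed matrices over $A$. Using components, we see that \eqref{eq:tame} holds for forms, and that $\Lambda$ is continuous. Using a frame, we see that $\exd$ is continuous with the loss of one derivative. So all these operations extend to $\Omega^\bullet_\infty$.

\subsection{Elliptic Regularity}\label{app:reg}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
The first claim follows from Theorem~\ref{thm:heat}(ii), with $\e=1/4$, and the formula $(\lambda+\Delta)^{-1}=\int_0^\infty\exp(-\lambda t)P_t\,\exd t$. Since $\cD=(1+\Delta)^{-1}B^0$, it lies in $B^1$ and contains $B$ densely. By \eqref{eq:Leibniz},
\[
\|bc\|_{\cD}\le C(\|b\|_{\cD}\|c\|_1+\|b\|_1\|c\|_{\cD}).
\]
So $\cD$ is a Banach algebra, and inverse closedness follows as above.

Next, for integers $l\ge m\ge0$ and $0<t\le1$, we claim that
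\begin{equation}\label{eq:smoothing}
\|P_tb\|_l\le Ct^{-(l-m)/2-\e}\|b\|_m .
\end{equation}
For $m=0$ this is Theorem~\ref{thm:heat}(ii). For $m\ge1$, the operator $(1+\Delta)^m$ is a sum of products of two operators of order $m$. So the same theorem gives $\|P_t(1+\Delta)^mb\|_l\le C\min(t,1)^{-(l+m)/2-\e}\|b\|_m$. The claim now follows from
\[
P_tb=\frac1{(m-1)!}\int_0^\infty s^{m-1}\exp(-s)P_{t+s}(1+\Delta)^mb\,\exd s .
\]

Let $B^{m+1/2}$ consist of those $b\in B^m$ for which there are $b_s\in B^{m+1}$, for $0<s\le1$, with $\|b-b_s\|_m=O(s)$ and $\|b_s\|_{m+1}=O(s^{-1})$. We use the same definition for forms and matrices. These classes are closed under products by \eqref{eq:tame}, and under inverses because $\exd(b_s^{-1})=-b_s^{-1}(\exd b_s)b_s^{-1}$. The maps $\del$ and $\adel$ lower the index by one.

We claim that $(1+\Delta)^{-1}B^r\subseteq B^{r+3/2}$ for all $r\in\frac12\mathbb Z_{\ge0}$. If $r=m+\frac12$, apply \eqref{eq:smoothing} to $b-b_s$ and $b_s$, with $s=t^{1/4}$. This gives $\|P_tb\|_{m+2}=O(t^{-3/4-\e})$, which is integrable. If $r=m$, approximate $(1+\Delta)^{-1}b$ by $\int_{s^4}^\infty\exp(-t)P_tb\,\exd t$. By \eqref{eq:smoothing} with $\e=1/4$, the error is $O(s)$ in $B^{m+1}$, and the approximation is $O(s^{-1})$ in $B^{m+2}$.

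Finally, let $u$ be as in the proposition. It is of class $B^1$. If it is of class $B^r$, with $r\ge1$, then $(1+\Delta)u$ is of class $B^{r-1}$, and so $u$ is of class $B^{r+1/2}$. Hence $u$ is smooth.
\end{proof}

\end{document}
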